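# Coulomb Glasses: The Range of Validity of Mean Field Hopping Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardalen, Bergli and Galperin found numerically that local mean field theory underestimates important hopping rates in the Coulomb glass, and that a pair correction removes much of the error. We prove that the corrected rates are asymptotically exact. For site energies uniform in $[-U,U]$ and temperature $T\le1$ in Coulomb units, the condition is $TU\gg\ln U$ in two dimensions and $T^2U\gg1$ in three. The estimate holds for most environments of a pair of sites, uniformly in the system size, the hop length and the two site energies. It therefore covers exponentially rare hops. The uncorrected rates can be exponentially too small in the same regime. The corrected theory also gives the exact high-frequency conductivity to leading order, while the uncorrected one loses at least a factor of order $T$. For $T^{d-1}U\ll1$ we prove that every stable mean field solution has the wrong occupation numbers. This locates the limit of validity of the mean field state in three dimensions, and up to a logarithm in two.

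## I. INTRODUCTION

In a strongly disordered insulator, current is carried by electrons that hop between localized states with the help of phonons. Without interactions, the Miller–Abrahams resistor network [1] leads to Mott's law [2], $\ln\sigma\propto-T^{-1/(d+1)}$. The Coulomb interaction opens a soft gap in the density of states and is expected to change the exponent to $1/2$ [3,4]. For a bare density of states $g$, the width of this gap is of order $g^{1/(d-1)}$ in Coulomb units.

A resistor network needs fixed site energies, whereas the energies of interacting electrons fluctuate. Local mean field (LMF) theory [5–7] replaces them by self-consistent averages. Amir, Oreg and Imry [7] noted that the approximation is uncontrolled and that its limits are hard to establish.

Bardalen, Bergli and Galperin [8] tested it against Monte Carlo simulations in two dimensions. They found too few partially occupied sites, and rates that are too small for hops across the Fermi level. Building on Refs. [4,9], they proposed a modified (MLMF) rate, which treats the two sites of the hop jointly and agreed much better with the data. This left open whether the agreement becomes exact in any limit, and whether it extends to hops too rare to be sampled.

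Other work has not settled these questions. Replica theory predicts that the Onsager reaction [10] becomes comparable to $T$ at the scale of the Coulomb gap [11,12], but it rests on an approximation of its own. The correlation kinetic equations of Ref. [13] omit the intersite Coulomb interaction. General rigorous estimates for mean field theory [14–16] are useful when $\sum_j(J_{ij}/T)^2$ is small on average. For $J_{ij}=1/r_{ij}$ this sum is at least $T^{-2}$ and diverges with the system size.

We will show that above the Coulomb gap scale the ratio of the MLMF rate to the exact rate tends to one. In two dimensions the proof needs an extra logarithmic margin. Below that scale the mean field state itself is wrong. The proofs assume neither screening nor uniqueness of the mean field solution.

Section II defines the three rates, and Sec. III sets out the method of comparison. Occupation numbers are treated in Sec. IV, transition rates in Sec. V and the conductance in Sec. VI. Section VII collects the conclusions and their limitations.

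## II. MEAN FIELD EQUATIONS

The sites form a cube of side $L$ in $\mathbb Z^d$, with $d=2$ or $3$, open boundaries and $N=L^d$. The lattice constant and the nearest-neighbor Coulomb energy are set to one. The Hamiltonian is

$$H(n)=\sum_i\phi_in_i+\frac12\sum_{i\ne j}\frac{(n_i-\frac12)(n_j-\frac12)}{r_{ij}},\qquad n_i\in\{0,1\}. \tag{1}$$

The $\phi_i$ are independent and uniform in $[-U,U]$. We put $g=1/(2U)$, $\beta=1/T$ and $n_F(x)=(e^{\beta x}+1)^{-1}$. Angle brackets denote the Gibbs average at zero chemical potential, $\Phi$ is the free energy, and $p_i=\langle n_i\rangle$. An overbar, and the symbol $\Pr$, refer to the disorder together with a uniformly chosen site $i$.

The single-particle energy is $\epsilon_i=\phi_i+V_i$, with $V_i=\sum_{j\ne i}(n_j-\frac12)/r_{ij}$. For two sites at distance $r$, and localization length $a$, the exact equilibrium rate is

$$\gamma_{ij}=e^{-2r/a}\,\big\langle w(\epsilon_j-\epsilon_i-1/r)\,n_i(1-n_j)\big\rangle,\qquad w(x)=\frac{x}{e^{\beta x}-1}. \tag{2}$$

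We will use

$$|w'|\le1,\qquad w(-x)=e^{\beta x}w(x),\qquad \max(T,x)\le w(-x)\le T+x\quad(x\ge0). \tag{3}$$

The mean field free energy is

$$\Psi=\min_{f\in[0,1]^N}\Big[H(f)+T\sum_iS(f_i)\Big],\qquad S(f)=f\ln f+(1-f)\ln(1-f). \tag{4}$$

Stationary points of this functional solve the LMF equations,

$$f_i=n_F(E_i),\qquad E_i=\phi_i+\sum_{j\ne i}\frac{f_j-\frac12}{r_{ij}}. \tag{5}$$

We call a solution stable if the Hessian of the functional is nonnegative there. Unless stated otherwise, $f$ is a global minimizer. Since $\Psi$ is concave in $\phi$ with gradient $f$, the minimizer is unique for almost every $\phi$.

The LMF rate [7] is

$$\gamma^{L}_{ij}=e^{-2r/a}\,w(E_j-E_i)\,f_i(1-f_j). \tag{6}$$

The MLMF rate [8] uses the energies $u_i=E_i-f_j/r$ and $u_j=E_j-f_i/r$ that each site has when the other is empty. With the normalized pair distribution $F_u(n_i,n_j)\propto e^{-\beta(u_in_i+u_jn_j+n_in_j/r)}$, it reads

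$$\gamma^{M}_{ij}=R(u)\equiv e^{-2r/a}\,w(u_j-u_i)\,F_u(1,0). \tag{7}$$

Conditioning Eq. (2) on all other occupations gives

$$\gamma_{ij}=\langle R(\hat u)\rangle,\qquad \hat u_i=\epsilon_i-n_j/r,\quad \hat u_j=\epsilon_j-n_i/r. \tag{8}$$

All three rates are symmetric in $i$ and $j$.

For $U\ge3$ and $T\le1$, our small parameter is

$$\theta=\frac{\ln U}{TU}\quad(d=2),\qquad \theta=\frac1{T^2U}\quad(d=3). \tag{9}$$

Note that $g/T\le\theta$, and that $\theta\to0$ forces $U\to\infty$. Constants $C$ depend only on $d$, unless they carry a subscript.

## III. METHOD OF COMPARISON

### A. One site

Let $\langle\cdot\rangle_0$ and $\langle\cdot\rangle_1$ be the Gibbs averages with $n_i$ held at $0$ and $1$. They do not depend on $\phi_i$, and neither does the cavity field $h_i=-T\ln\langle e^{-\beta V_i}\rangle_0$. We have $p_i=n_F(\phi_i+h_i)$, and the ratio of the two conditional measures is $e^{-\beta(V_i-h_i)}$.

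By Jensen's inequality, the Onsager reactions $K^0_i=\langle V_i\rangle_0-h_i$ and $K^1_i=h_i-\langle V_i\rangle_1$ are nonnegative. Splitting the average according to $n_i$ gives, for any numbers $f$ and $v$,

$$-\langle(n_i-f)(V_i-v)\rangle=(f-p_i)(h_i-v)+p_i(1-f)K_i^1+(1-p_i)fK_i^0. \tag{10}$$

We first use this to show that the cavity fields lie inside the band. The matrix $1/r_{ij}$, with zero diagonal, is bounded below by $-\kappa$, where $\kappa$ is the Madelung constant. Indeed, $1/r=(2/\sqrt\pi)\int_0^\infty e^{-x^2r^2}dx$, and by Jacobi's product formula the lattice Fourier transform of each Gaussian is smallest at $(\pi,\dots,\pi)$. The values are $\kappa=1.6155\ldots$ for $d=2$ and $1.7475\ldots$ for $d=3$ [17].

Summing Eq. (10) with $f=\frac12$ and $v=0$ gives $\sum_i(\frac12-p_i)h_i\le\kappa N/4$. After averaging each term over its own $\phi_i$,

$$\overline{\frac{g|h_i|}{2}\int_{U-|h_i|}^{U+|h_i|}\tanh\frac{\beta x}2\,dx}\;\le\;\frac\kappa4 . \tag{11}$$

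The expression under the bar increases with $|h_i|$. For $U\ge1\ge T$, Markov's inequality therefore gives

$$\Pr(|h_i|>xU)\le Cg/x^2\qquad(0<x\le\tfrac12). \tag{12}$$

Next put $\delta n_i=n_i-f_i$ and $v_i=E_i-\phi_i$, and define

$$\mathcal L_i=-\langle\delta n_i(\epsilon_i-E_i)\rangle=\big\langle[n_F(E_i)-n_F(\epsilon_i)](\epsilon_i-E_i)\big\rangle . \tag{13}$$

The second form follows by averaging over $n_i$ first. The quantity $\mathcal L_i$ also equals Eq. (10) with $f=f_i$ and $v=v_i$, and all three terms there are then nonnegative. Our two measures of error are

$$\lambda=\frac{\overline{\mathcal L_i}}{gT^2},\qquad \mathcal E=\frac{\overline{|f_i-p_i|}}{gT}.$$

The normalization $gT$ is the scale of the fraction of thermally active sites.

To relate them, note that $v_i$ is nondecreasing in $\phi_i$. Minimizing Eq. (4) over the other sites leaves $\phi_if_i+TS(f_i)$ plus a concave function of $f_i$, of which $v_i$ is a supergradient. The minimizer $f_i$ is nonincreasing in $\phi_i$. It cannot take the same value at two values of $\phi_i$, since one solution would then satisfy Eq. (5) at both. Hence $v_i$ is nondecreasing.

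It follows that

$$\chi_i\equiv\frac{f_i-p_i}{h_i-v_i}=\int_0^1\big|n_F'\big(\phi_i+th_i+(1-t)v_i\big)\big|\,dt$$

obeys $\int\chi_i\,d\phi_i\le1$. The Cauchy–Schwarz inequality gives $\overline{|f_i-p_i|}\le(\overline{\chi_i}\;\overline{\mathcal L_i})^{1/2}$, that is,

$$\mathcal E\le\sqrt\lambda . \tag{14}$$

We also need a bound of Wegner type [18]. For a set $B$ of sites, the weight of a configuration is the probability of its pattern on $B$ times a conditional weight that does not depend on $\phi_B$. Bound the first factor by one and integrate over $\phi_B$. This shows that, under the combined thermal and disorder average,

$$(\epsilon_k)_{k\in B}\ \text{has joint density at most }(2g)^{|B|}. \tag{15}$$

### B. Several sites

Fix a set $A$ of sites, and let $W_k$ be the potential at $k\in A$ due to the sites outside $A$. Then $H=H_A+H_{\rm out}+\sum_{k\in A}(n_k-\frac12)W_k$.

For $q\in\mathbb R^A$, let $\mathcal G(q)$ and $G(q)$ be the exact and mean field free energies of the outer sites with Hamiltonian $H_{\rm out}+\sum_k(q_k-\frac12)W_k$. Both are concave in $q$ and independent of $\phi_A$. With $s$ running over the corners $\{0,1\}^A$,

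$$e^{-\beta\Phi}=\sum_se^{-\beta[H_A(s)+\mathcal G(s)]},\qquad \Psi=\min_{q\in[0,1]^A}\Big[H_A(q)+T\sum_kS(q_k)+G(q)\Big]. \tag{16}$$

By concavity, $G(q)$ is at least the average of $G(s)$ over independent occupations with means $q$. The Gibbs variational principle then gives the first inequality in

$$-T\ln\sum_se^{-\beta[H_A(s)+G(s)]}\le\Psi\le\min_s\,[H_A(s)+G(s)]. \tag{17}$$

To probe the corners, draw for each $k\in A$ an energy $\phi_k^0$ uniform in $[U/2,U]$ and an energy $\phi^1_k$ uniform in $[-U,-U/2]$. Let $\phi^s$ be the sample with $\phi_k=\phi_k^{s_k}$ on $A$. Its law has density at most $4^{|A|}$ relative to the original disorder.

Put $\mathcal D=\Psi-\Phi$ and $\zeta=\max_s|\mathcal D(\phi^s)-\mathcal D(\phi^0)|$. Since $\partial\mathcal D/\partial\phi_k=f_k-p_k$, changing one energy at a time shows that the disorder average $\mathbb E$ satisfies

$$\mathbb E\,\zeta\le C_{|A|}\sum_{k\in A}\mathbb E|f_k-p_k|/g . \tag{18}$$

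**Lemma.** Suppose that $T\le1$, that $U$ is large enough for the given $|A|$, that $\zeta\le1$, and that $|h_k(\phi^s)|\le U/4$ for all $k$ and $s$. Put $\eta_0=C_{|A|}Te^{-\beta U/8}$. Then for every $s$,

$$|G(s)-\mathcal G(s)-\mathcal D(\phi^0)|\le\zeta+\eta_0, \tag{19}$$

and in the sample $\phi^s$ we have $0\le H_A(s)+G(s)-\Psi\le\eta_0$.

*Proof.* In the sample $\phi^s$, the Gibbs probability that $n_A\neq s$ is at most $\pi_0=|A|e^{-\beta U/4}$. Hence $0\le H_A(s)+\mathcal G(s)-\Phi\le2T\pi_0$. The right inequality of Eq. (17) then gives

$$G(s)\ge\mathcal G(s)+\mathcal D(\phi^0)-\zeta-2T\pi_0$$

for every $s$.

Insert this lower bound for the corners $s'\neq s$ in the sum in Eq. (17), still in the sample $\phi^s$. Together they contribute at most $\pi_0e^{2\beta\zeta+2\pi_0}e^{-\beta\Psi}\le C_{|A|}e^{-\beta U/8}e^{-\beta\Psi}$. The whole sum is at least $e^{-\beta\Psi}$, so $H_A(s)+G(s)\le\Psi+\eta_0$. This also gives the upper bound in Eq. (19). ∎

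## IV. EQUILIBRIUM STATES

We begin with the occupation numbers.

**Theorem 1.**

(a) If $\theta$ is small enough, then for every $L$,
$$\mathcal E^2\le\lambda\le C\,\theta^{1/d}\ln^2(1/\theta).$$

(b) Let $U\ge1$, $T\le1/50$ and $L\ge1/T$. The mean fraction of sites with $\frac13\le p_i\le\frac23$ is at least $gT/12$. In every stable solution, the fraction with $\frac14\le f_i\le\frac34$ is at most $CT^d$. Hence, for any choice of stable solutions,
$$\mathcal E\ge\tfrac1{144}-CT^{d-1}U .$$

### A. Above the Coulomb gap

Because $\epsilon_i-E_i=\sum_{j\ne i}\delta n_j/r_{ij}$, Eq. (13) gives

$$\sum_i\mathcal L_i=-\Big\langle\sum_{i\ne j}\frac{\delta n_i\,\delta n_j}{r_{ij}}\Big\rangle . \tag{20}$$

The left side is a sum of nonnegative terms. The right side is minus a Coulomb energy, and can be positive only through the missing self-energies. We estimate it with the Fefferman–de la Llave decomposition [19,20], which follows from scaling:

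$$\frac1{r_{ij}}=c\int_0^\infty\frac{d\varrho}{\varrho^{d+2}}\int d^dz\;\mathbf 1\{i,j\in B(z,\varrho)\}.$$

The balls of radius $\varrho$ that contain a given site have total weight $c'\varrho^{-2}d\varrho$.

*A bound for each configuration.* Fix a length $\ell$, a number $Q\ge1$, and $b=12c'$. For each ball let $\Sigma=\sum_{i\ne j}\delta n_i\delta n_j$, summed over the sites in it. For $\varrho\ge\ell$ we use $\Sigma\ge-\sum\delta n_i^2$.

For $\varrho<\ell$, call a site soft if $|\epsilon_i|\le QT+b/\varrho$, and hard otherwise. Let $X$ and $Y$ be the sums of $\delta n_i$ over the soft and the hard sites in the ball. Let $P=\sum_{i\ne j}|\delta n_i\delta n_j|$, summed over the soft ones. Then

$$(X+Y)^2\ge\min(X^2,1)-2|Y|,\qquad \sum_{\rm soft}\delta n_i^2\le\min(X^2,1)+P .$$

For the bound $1+P$ in the second inequality, note that the largest square is at most one, and that every other $\delta n_i^2$ is at most $|\delta n_i|$ times the largest modulus. Therefore $\Sigma\ge-P-3\sum_{\rm hard}|\delta n_i|$.

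A ball containing two sites at distance $r$ has $\varrho\ge r/2$. Integrating over the balls, with $\Delta_r=QT+2b/r$, we obtain

$$-\sum_{i\ne j}\frac{\delta n_i\delta n_j}{r_{ij}}\le\frac{c'}\ell\sum_i\delta n_i^2+\frac14\sum_{|\epsilon_i|>QT}|\epsilon_i||\delta n_i|+\sum_{0<r_{ij}<2\ell}\frac{|\delta n_i|}{r_{ij}}\,\mathbf 1\{|\epsilon_i|,|\epsilon_j|\le\Delta_{r_{ij}}\}. \tag{21}$$

We now average the three terms and divide by $N$.

*First term.* We have

$$\langle|\delta n_i|\rangle\le2p_i(1-p_i)+|f_i-p_i|,\qquad \int p_i(1-p_i)\,d\phi_i\le T. \tag{22}$$

By Eq. (14), the first term contributes at most $CgT(1+\sqrt\lambda)/\ell$.

*Second term.* Given the other occupations and $\epsilon_i>0$, the mean of $|\delta n_i|$ is at most $n_F(\epsilon_i)+n_F(E_i)$. Considering $E_i\ge\epsilon_i/2$ and $E_i<\epsilon_i/2$ separately shows that the conditional mean of $|\epsilon_i||\delta n_i|$ is at most

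$$2[n_F(E_i)-n_F(\epsilon_i)](\epsilon_i-E_i)+2|\epsilon_i|e^{-\beta|\epsilon_i|/2}.$$

The same holds for $\epsilon_i<0$ by particle–hole symmetry. By Eqs. (13) and (15), the second term contributes at most $\frac12\overline{\mathcal L_i}+CgT^2Qe^{-Q/2}$.

*Third term, $r\ge1/T$.* Here $\Delta_r\le CQT$. By Eq. (15) these pairs contribute at most $Cg^2Q^2T^2\ell^{d-1}$.

*Third term, $r<1/T$.* Here $\Delta_r\le CQ/r$, and Eq. (15) is too weak. Take $A=\{i,j\}$, fix the outer energies, and let $\omega$ be the oscillation of $\mathcal D$ over $(\phi_i,\phi_j)\in\mathbb R^2$.

Compare $f_i$ and $p_i$ with the step function $\mathbf 1\{\phi_i<-h_i\}$. The difference between $f_i$ and the step has a fixed sign on each side of the step. The integral of $f_i-p_i$ over either side is at most $\omega$ in modulus. Thus, for every $\phi_j$,

$$\int|f_i-p_i|\,d\phi_i\le2\omega+4T\ln2 .$$

For a fixed configuration, the indicator in Eq. (21) confines each of $\phi_i,\phi_j$ to an interval of length $2\Delta_r$. Factorize the Gibbs weight as in Eq. (15), keep the probability of the pattern, and use Eq. (22) for the integral over $\phi_i$. The average of $|\delta n_i|$ times the indicator is then at most

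$$Cg^2\Delta_r\,\mathbb E\min(\Delta_r,T+\omega)\le\frac{Cg^2Q^2}{r}\,\big[T+\mathbb E\min(\omega,1)\big].$$

By Eqs. (16) and (17), $\omega$ is at most $T\ln4$ plus the oscillation of $G-\mathcal G$ over the four corners. So $\omega\le2\zeta+CT$ whenever the Lemma applies. Sum over $i$ at fixed displacement and use Eqs. (12), (14) and (18). The result is

$$\frac1N\sum_i\mathbb E\min(\omega,1)\le C\,[T(1+\sqrt\lambda)+g].$$

The lattice sum $(g/T)\sum_{0<r<1/T}r^{-2}$ is at most $C\theta$, which is the origin of Eq. (9). Since $g\le T$, the short pairs contribute at most $CgT^2Q^2\theta(1+\sqrt\lambda)$.

Collecting the terms in Eq. (20), we find

$$\lambda\le C\Big[Qe^{-Q/2}+Q^2g\ell^{d-1}+(1+\sqrt\lambda)\Big(\frac1{T\ell}+Q^2\theta\Big)\Big].$$

Choose $\ell=(gT)^{-1/d}$, so that $g\ell^{d-1}=1/(T\ell)\le\theta^{1/d}$, and $Q=2\ln(1/\theta)$. Then $\lambda\le C\theta^{1/d}\ln^2(1/\theta)(1+\sqrt\lambda)$. As $\lambda$ is finite, part (a) follows.

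### B. Below the Coulomb gap

At $|h_i|=U-T$, the expression under the bar in Eq. (11) is at least $(U-3T)/2$. Hence

$$\Pr(|h_i|>U-T)\le\frac{\kappa}{2(U-3T)}<0.931 .$$

If $|h_i|\le U-T$, the probability over $\phi_i$ that $\frac13\le p_i\le\frac23$ is $2gT\ln2$. This gives the fraction $gT/12$.

The mean field Hessian has diagonal elements $T/[f_i(1-f_i)]$ and off-diagonal elements $1/r_{ij}$. If two sites have $f\in[\frac14,\frac34]$, nonnegativity of their $2\times2$ minor requires $r_{ij}\ge3/(16T)$. This is a finite-temperature form of the familiar pair stability argument [3]. At most $C(LT)^d$ sites can be so far apart.

A site with $p_i\in[\frac13,\frac23]$ and $f_i\notin[\frac14,\frac34]$ has $|f_i-p_i|\ge\frac1{12}$, and part (b) follows. ∎

Part (b) includes the value $U=1$ simulated in Ref. [8]. It shows that the shortage of partially occupied sites seen there, measured against full equilibrium, grows without bound as $T\to0$.

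## V. TRANSITION RATES

Theorem 1 concerns averages over sites. The pairs that carry the current are far too rare to affect such averages, so the rates need a stronger statement.

**Theorem 2.** For every $\delta>0$ there are $\theta_0$ and $L_0$ with the following property. Let $\theta\le\theta_0$ and $L\ge L_0$, and let $\mathbf r$ be a lattice vector with $0<r\le L/2$. Choose $i$ uniformly among the sites for which $j=i+\mathbf r$ lies in the sample. Then, with probability at least $1-\delta$ over $i$ and the energies $\phi_k$ with $k\ne i,j$,

$$e^{-\delta}\le\gamma^M_{ij}/\gamma_{ij}\le e^{\delta}$$

for **all** real $\phi_i,\phi_j$ and every corresponding minimizer. The same bounds hold for the ratio of $F_u(n_i,n_j)$ to the exact pair probability.

The idea of the proof is that moving one site energy from the top of the band to the bottom adds a unit charge while keeping the sample typical. Typical samples therefore determine $G$ and $\mathcal G$ at the corners. Concavity then extends the result to all pair energies.

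Take any sequence with $\theta\to0$ and $L\to\infty$. We write $o(T)$ for a quantity whose ratio to $T$ tends to zero in probability. At least $2^{-d}N$ sites $i$ are admissible, so the site-averaged estimates hold at any given offset from $i$, up to a factor $2^d$.

Call $\{k\pm m\mathbf e_\alpha:\alpha=1,\dots,d\}$ the star of radius $m$ around $k$. Fix an integer $M$. Let $A$ consist of $i$, $j$ and their stars of radii $1,\dots,M$, and put $A'=A\setminus\{i,j\}$. With probability tending to one, $A$ lies in the sample and the Lemma applies with $\zeta=o(T)$.

### A. The exact potentials

Consider the event that $|h_k|\le U/4$ and $\int_{-U}^U|f_k-p_k|\,d\phi_k\le T/4$. It does not depend on $\phi_k$, and by Eq. (12) and Theorem 1 its probability tends to one. On this event, the integrals of $p_k(1-f_k)$ and $(1-p_k)f_k$ over the band are at least $T/2$. Equation (10) and $\lambda\to0$ then give $K_k^0+K_k^1=o(T)$.

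With $\xi=\beta(V_k-h_k)$,

$$\beta(K_k^0+K_k^1)=\langle\xi(1-e^{-\xi})\rangle_0=\langle\xi(e^{\xi}-1)\rangle_1 .$$

Both integrands are at least $\frac12\min(\xi^2,|\xi|)$. Therefore $\langle|V_k-h_k|\rangle=o(T)$.

Let $\langle\cdot\rangle_s$ denote the average with $n_A=s$. In the sample $\phi^s$ this pattern has Gibbs probability tending to one. Hence $\langle|W_k-z_k^s|\rangle_s=o(T)$, where

$$z_k^s=h_k(\phi^s)-\sum_{l\in A\setminus\{k\}}(s_l-\tfrac12)/r_{kl}.$$

Let $s'$ be obtained from $s$ by filling site $k$. Then $z_k^{s'}=z_k^s$, because $h_k$ does not depend on $\phi_k$. By concavity, $\mathcal G(s')-\mathcal G(s)$ lies between $\langle W_k\rangle_{s'}$ and $\langle W_k\rangle_s$, so it equals $z_k^s+o(T)$.

The ratio of the two conditional measures is $\exp\{-\beta[W_k-\mathcal G(s')+\mathcal G(s)]\}$, which therefore tends to one in probability. Their total variation distance tends to zero. Each $W_l$ is concentrated under both measures, so $z_l^{s'}=z_l^s+o(T)$ for all $l\in A$.

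Define $z_k=\langle W_k\rangle_{s=0}$. It depends only on the outer energies, and it is $o(U)$ by Eq. (12). Passing from corner to corner, we have shown that

$$\mathcal G(s)=\mathcal G(0)+z\cdot s+o(T),\qquad \langle|W_k-z_k|\rangle_s=o(T). \tag{23}$$

By the Lemma, the concave function $\tilde G(q)=G(q)-G(0)-z\cdot q$ is $o(T)$ at every corner.

### B. The mean field potentials

The mean field potentials are slopes of $G$. To control them at the boundary of the cube $[0,1]^A$, we need values of $G$ outside it.

Let $\mathbf 1_k$ be the unit vector of site $k$ in $\mathbb R^A$. For $k=i$ or $j$ and one of its stars, put

$$\rho=\pm\Big(\mathbf 1_k-\frac1{2d}\sum_{l\in\rm star}\mathbf 1_l\Big).$$

This charge distribution is neutral and has no dipole moment. For $d=3$ it has no quadrupole moment either. Its potential $\psi_l$ at the outer sites thus obeys $|\psi_l|\le C_Mr_{kl}^{-d-1}$, and $\|\psi\|_1\le C_M$. We set $\psi=0$ on $A$.

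Let $Y(\phi)=\sum_l\psi_l(f_l(\phi)-\frac12)$. Adding $\rho$ to $q$ amounts to adding $\psi$ to the outer energies. By Eq. (17) and the concavity of $\Psi$,

$$H_A(s)+G(s+\rho)\ge\Psi(\phi^s+\psi)-\tfrac12\sum_l\psi_l\ge\Psi(\phi^s)+Y(\phi^s+\psi). \tag{24}$$

We evaluate the last term in three steps.

1. Concavity gives $Y(\phi^s)-Y(\phi^s+\psi)\ge0$. The laws of the two samples differ in total variation by at most $g\|\psi\|_1$. The mean of this difference is therefore at most $g\|\psi\|_1^2=o(T)$.
2. By Theorem 1 and the summability of $\psi$, replacing $f_l$ by $p_l$ in $Y(\phi^s)$ costs $o(T)$.
3. The result is $\langle\rho\cdot W\rangle$ in the sample $\phi^s$. It equals $\rho\cdot z+o(T)$ by Eq. (23), since $\rho\cdot W$ is bounded and $n_A\ne s$ has probability at most $|A|e^{-\beta U/4}$.

The Lemma gives $\Psi(\phi^s)=H_A(s)+G(s)+o(T)$. Equation (24) thus provides an $\eta=o(T)$, independent of $\phi_A$, such that $|\tilde G(s)|\le\eta$ and $\tilde G(s+\rho)\ge-\eta$ for all $s$ and $\rho$. By concavity,

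$$\tilde G\ge-\eta\quad\text{on the cube and on each of its translates by }\rho. \tag{25}$$

Now restore the actual energies on $A'$, which are independent of $z$. With probability tending to one, $|\phi_l+z_l|\ge\sqrt U$ for all $l\in A'$. Let $s_l^*=1$ if $\phi_l+z_l<0$, and $s_l^*=0$ otherwise. Given the outer energies, these values are independent and asymptotically unbiased.

Discard any star that contains the other member of the pair. Except with probability $4(1-4^{-d})^{M-1}+o(1)$, each of $i$ and $j$ has one star that is empty in $s^*$ and one that is full. We assume this from now on. Nothing so far involves $\phi_i$ or $\phi_j$.

Let $q$ be a point of the cube with $|q_l-s^*_l|\le\frac12$ on $A'$, and let $k=i$ or $j$. The point $q+\mathbf 1_k$ is a point of the cube plus some $\rho$, since we can add $1/(2d)$ on each site of the empty star. The same holds for $q-\mathbf 1_k$, using the full star. By Eq. (25), every supergradient $y$ of $\tilde G$ at $q$ satisfies

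$$|y_k|\le\tilde G(q)+\eta\qquad(k=i,j). \tag{26}$$

At a corner with pattern $s^*$ this gives $|y_k|\le2\eta$. Hence $\tilde G\le5\eta$ on the whole face $q_{A'}=s^*$.

Finally, take arbitrary $\phi_i,\phi_j$. Let $q$ be the restriction of a minimizer to $A$, and put $t=\sum_{l\in A'}|q_l-s_l^*|$. Projecting $q$ on the face $q_{A'}=s^*$ lowers $H_A(q)+z\cdot q$ by at least $(\sqrt U-C_M)t\ge\sqrt U\,t/2$. To handle the entropy, use $xt'+TS(t')\ge-Te^{-\beta x}$ with $x=\sqrt U/4$ on each site of $A'$. Minimality in Eq. (16) then gives

$$\tfrac14\sqrt U\,t+\tilde G(q)\le5\eta+|A|Te^{-\beta\sqrt U/4}.$$

Since $\tilde G(q)\ge-\eta$, both $t$ and $\tilde G(q)$ are $o(T)$. The mean field value of $W-z$ is a supergradient of $\tilde G$ at $q$. Equation (26) therefore yields, uniformly in $\phi_i$ and $\phi_j$,

$$u_k=u^*_k+o(T),\qquad u_k^*\equiv\phi_k+z_k+\sum_{l\in A'}\frac{s_l^*-\frac12}{r_{kl}}-\frac1{2r}\qquad(k=i,j). \tag{27}$$

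### C. Comparison of the rates

By Eq. (23), the exact weight of a pattern $s$ is proportional to $\exp\{-\beta[H_A(s)+z\cdot s+o(T)]\}$. For given $n_i,n_j$, the patterns that differ from $s^*$ on $A'$ have relative weight at most $C_Me^{-\beta\sqrt U/2}=o(T)$.

The exact pair probability is thus $(1+o(1))F_{u^*}(n_i,n_j)$. Moreover, the mean of $|\hat u_k-u_k^*|$, conditioned on any values of $n_i$ and $n_j$, is $o(T)$. Since $|\partial\ln F_u/\partial u_k|\le\beta$, Eq. (27) proves the statement about pair probabilities.

The rates are symmetric, so we may label the sites such that $u_j\le u_i$. Then $w(u_j-u_i)\ge T$. Because $|w'|\le1$, the mean of $w(\hat u_j-\hat u_i)$ conditioned on $(n_i,n_j)=(1,0)$ is $(1+o(1))\,w(u_j-u_i)$. Comparing Eqs. (2) and (7) gives $\gamma_{ij}=(1+o(1))\gamma^M_{ij}$, uniformly in $\phi_i$ and $\phi_j$. Since $M$ was arbitrary, Theorem 2 follows. ∎

The LMF rate behaves differently. Consider a hop across the Fermi level, $E_i<0<E_j$, with $u_j\ge u_i$. Then $F_u(1,0)\ge\frac14$ and $E_j-E_i=u_j-u_i+(f_i-f_j)/r$. Equation (3) gives

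$$\frac{\gamma^L_{ij}}{\gamma^M_{ij}}\le4(2+X)e^{-X},\qquad X=\frac{f_i-f_j}{rT}. \tag{28}$$

This is the mechanism identified in Ref. [8]. Theorem 2 turns it into a comparison with the exact rate.

At the Mott hopping length $r\sim(a/gT)^{1/(d+1)}$, with $f_i-f_j$ of order one, $X$ is large when $T\ll(aU)^{-1/d}$. At fixed $a$ there is therefore a parametrically wide window,

$$\frac{\ln U}{U}\ll T\ll U^{-1/2}\quad(d=2),\qquad U^{-1/2}\ll T\ll U^{-1/3}\quad(d=3),$$

in which the MLMF rates for these hops are asymptotically exact and the LMF rates are exponentially too small.

## VI. CONDUCTANCE

The equilibrium rates determine the current just after a weak field is switched on along $x$. Expanding the rates to first order in the field and using detailed balance gives the high-frequency conductivity of the master equation,

$$\sigma_\infty=\frac\beta N\sum_{i<j}x_{ij}^2\,\gamma_{ij}.$$

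Let $\sigma^L_\infty$ and $\sigma_\infty^M$ be the same sum with the mean field rates. They describe the networks of resistors $T/\gamma^{L,M}_{ij}$ before any charge has been redistributed. Define

$$I(r)=\int d^2u\;w(u_j-u_i)F_u(1,0),\qquad \bar r=\frac{\sum_{\mathbf r\ne0}x^2e^{-2r/a}}{\sum_{\mathbf r\ne0}x^2e^{-2r/a}/r}.$$

**Theorem 3.** Let $\theta\to0$ and $L\to\infty$ at fixed $a$. Uniformly for $r\le L/2$, both $\overline{\gamma_{ij}}$ and $\overline{\gamma^M_{ij}}$ equal $(1+o(1))\,g^2e^{-2r/a}I(r)$. Moreover,

$$I(r)\ge\frac{\pi^2T^2}{4r},\qquad \overline{\gamma^L_{ij}}\le\frac{2\pi^2}3g^2T^3e^{-2r/a}.$$

Consequently,

$$\overline{\sigma^M_\infty}\big/\overline{\sigma_\infty}\to1,\qquad \overline{\sigma_\infty^L}\big/\overline{\sigma_\infty}\le\big(\tfrac83+o(1)\big)\,\bar r\,T .$$

*Proof.* We first bound the contribution of exceptional environments. Fix all energies except $\phi_i,\phi_j$. The weight of an outer configuration is at most the sum of its four conditional weights. So $\hat u$ has density at most $4g^2$, and by Eq. (8) the mean of $\gamma_{ij}$ is at most $4g^2e^{-2r/a}I(r)$.

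Each of $(u_i,u_j)$ and $(E_i,E_j)$ has density at most $g^2$. We show this by the Alexandrov–Bakelman–Pucci contact argument [21]. Take $A=\{i,j\}$, absorb the background terms in $G$, and suppose first that $G$ is smooth. The occupations $q$ minimize $\phi\cdot q+P(q)+G(q)$, where

$$P=q_iq_j/r+TS(q_i)+TS(q_j).$$

Thus $\phi=-\nabla(P+G)$ and $u=-\nabla P$. At a minimizer $0\le\nabla^2(P+G)\le\nabla^2P$, so the Jacobians satisfy

$$d^2\phi\le\det\nabla^2P\;d^2q\le T^2S''(q_i)S''(q_j)\,d^2q=dE_i\,dE_j .$$

The middle expression is $d^2u$ without multiplicity. Indeed, concavity of $G$ makes $q$ a global minimizer of $u\cdot q+P(q)$, and that minimizer is unique for almost every $u$. For general $G$, approximate uniformly by smooth concave functions. The minimizers converge for almost every $\phi$, and Fatou's lemma preserves the bounds for nonnegative continuous functions of $q$.

The mean of $\gamma^M_{ij}$ is therefore at most $g^2e^{-2r/a}I(r)$. The mean of $\gamma^L_{ij}$ is at most $g^2e^{-2r/a}I(\infty)$, where

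$$I(r)\ge I(\infty)=\int\frac{\Delta^2\,d\Delta}{4\sinh^2(\beta\Delta/2)}=\frac{2\pi^2T^3}3 .$$

Exceptional environments thus contribute a vanishing fraction of $g^2e^{-2r/a}I(r)$. In the others, Sec. V shows that $\gamma_{ij}$ and $\gamma^M_{ij}$ equal $(1+o(1))R(u^*)$, where $u^*$ is $(\phi_i,\phi_j)$ shifted by $o(U)$. The integrand of $I$ is at most $(T+|u_j-u_i|)\,e^{-\beta(\max_k|u_k|-1)}$, so the band edges are negligible compared with $I(\infty)$. This proves the asymptotic formula for the mean rates.

For the lower bound on $I$, put $\Delta=u_j-u_i$ and $y=e^{-\beta u_i}$. At fixed $\Delta$,

$$\int F_u(1,0)\,du_i=T\int_0^\infty\frac{dy}{(1+\alpha_+y)(1+\alpha_-y)}=\frac{T\ln(\alpha_+/\alpha_-)}{\alpha_+-\alpha_-},$$

where $\alpha_++\alpha_-=1+e^{-\beta\Delta}$ and $\alpha_+\alpha_-=e^{-\beta(\Delta+1/r)}$. Since $\alpha_+\ge\max(1,e^{-\beta\Delta})$, this is at least $1/[r(1+e^{-\beta\Delta})]$. Hence

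$$I(r)\ge\frac1r\int\frac{\Delta\,d\Delta}{2\sinh\beta\Delta}=\frac{\pi^2T^2}{4r}.$$

Summing over $\mathbf r$ gives the statements about $\sigma_\infty$. Pairs with $r>L/2$ are negligible, because of the factor $e^{-2r/a}$ and the bound $I(r)\le I(1)$. ∎

The replacement of $T$ by $1/r$ in the number of active pairs is known from the pair approximation for ac hopping [22]. Theorem 3 establishes it, in the high-frequency limit, for the full Hamiltonian (1).

## VII. SUMMARY

We have proved that the modified rates of Ref. [8] are asymptotically exact for $TU\gg\ln U$ in two dimensions and for $T^2U\gg1$ in three. In this regime, correlations among three or more sites do not change the equilibrium rates at leading order. The original LMF rates can be exponentially too small there, and they underestimate the high-frequency conductivity by at least a factor of order $T$.

For $T^{d-1}U\ll1$, every stable mean field solution has at most of order $T^d$ partially occupied sites per lattice site. The exact fraction is at least of order $T/U$. The mean field state therefore fails below the Coulomb gap scale. In two dimensions the interval $1\lesssim TU\lesssim\ln U$ remains open.

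The positive results concern the global mean field minimizer and the grand canonical Gibbs state. They do not reach the strongly coupled parameters simulated in Ref. [8]. The low-temperature result concerns occupation numbers, and leaves room for approximate agreement of the rates.

We have not determined the dc conductance or the Efros–Shklovskii temperature $T_0$. These also depend on percolation and on nonequilibrium correlations, which a resistor network omits even when its rates are exact [9,13].
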